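\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\bH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\bf A Weighted Energy Proof of the Delbaen--Tang Theorem
on Backward Stochastic Differential Equations with Unbounded Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Delbaen and Tang solved nonlinear multi-dimensional backward stochastic
differential equations (BSDEs) in $\cR^p\times\cH^p$, $p\in(1,\infty)$, when
the Lipschitz coefficients are unbounded but suitably sliceable in $BMO$. Their
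theorem is proved here, with its original constants, by a single contraction in
a weighted $L^2$ space whose weight is built from the data. The proof needs
neither Fefferman's inequality nor duality, and no local solutions are pieced
together. It also replaces sliceability by a strictly weaker condition on
Kazamaki's quadratic critical exponent. Finally, the companion theorem on
stochastic equations (SEs) receives a short proof, with one constant corrected
for large $p$.
\end{abstract}

\noindent{\bf 2020 Mathematics Subject Classification.} Primary 60H10, 60H20;
Secondary 60G44.

\medskip
\noindent{\bf Key Words.} BSDEs, unbounded coefficients, BMO martingales,
weighted estimates, Kazamaki's critical exponent.

\section{Preliminaries}

Fix $T>0$ and a filtered probability space $(\Omega,\cF,\{\cF_t\},P)$ which
satisfies the usual conditions and on which all martingales are continuous. The
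Brownian filtration used in \cite{DT} is an example. Stopping times take values
in $[0,T]$, and $E_\tau$ means $E[\,\cdot\,|\cF_\tau]$. Integrands are
progressively measurable, $H\circ M$ is the stochastic integral, and
$X^*_t:=\max_{s\le t}|X_s|$. If $L$ is an $\R^n$-valued local martingale,
$\br L$ is the sum of the brackets of its components. An \emph{increasing
process} is continuous, adapted, nondecreasing and null at zero. When such a
process is the integrator under an expectation, we freely replace the integrand
by its optional projection. The letters $M,N_1,N_2$ denote real local
martingales null at zero.

\begin{definition}
For $p\in[1,\infty)$, $\cR^p$ consists of the continuous adapted processes with
$\|X\|_{\cR^p}:=\|X_T^*\|_{p}<\infty$, and $\cH^p$ of the martingales null at
zero with $\|L\|_{\cH^p}:=\|\br L_T^{1/2}\|_p<\infty$. The same symbols serve
for $\R^n$-valued processes.
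\end{definition}

\begin{definition}
For an increasing process $G$, put
$\|G\|_*:=\sup_\tau\|E_\tau[G_T-G_\tau]\|_\infty$. We say that $G$ has
\emph{slices of size $c$} if there are stopping times
$0=T_0\le\dots\le T_k=T$ with $\|G^{T_i}-G^{T_{i-1}}\|_*\le c$ for all $i$. A
local martingale $N$ has $\|N\|_{BMO}:=\|\br N\|_*^{1/2}$, and it is
\emph{$\e$-sliceable} if $\br N$ has slices of size $\e^2$.
\end{definition}

If $N_2$ is $\e_1$-sliceable and $\alpha\ge0$, the Kunita--Watanabe and
Cauchy--Schwarz inequalities show that
\begin{equation}\label{KW}
\int_0^\cdot\alpha\,|d\br{N_1,N_2}|\quad\text{has slices of size}\quad
\e_1\|\alpha\circ N_1\|_{BMO}.
\end{equation}

\begin{definition}
For an increasing process $G$, put
\[
\ell(G):=\inf\Big\{c>0:\ \sup_\tau\big\|E_\tau
e^{(G_T-G_\tau)/c}\big\|_\infty<\infty\Big\}.
\]
\end{definition}

The functional $\ell$ is positively homogeneous, and it is subadditive because
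the exponential is convex. Kazamaki's quadratic critical exponent \cite{Kaz} is
given by $\ell(\br N)=2/b(N)^2$.

We need two classical lemmas. The first is the John--Nirenberg inequality for
increasing processes (see \cite{Kaz}), and the second is Garsia's lemma (see
\cite{Gar,DM}).

\begin{lemma}\label{JN}
If $G$ has slices of size $c$, then $\ell(G)\le c$.
\end{lemma}

\noindent{\bf Proof.} Suppose first that $\|G\|_*\le c$. From
$(G_T-G_\tau)^j=j\int_\tau^T(G_T-G_s)^{j-1}dG_s$ we get
$E_\tau(G_T-G_\tau)^j\le j!\,c^j$ by induction. Hence
$E_\tau e^{\lambda(G_T-G_\tau)}\le(1-\lambda c)^{-1}$ for $0<\lambda<1/c$. With
$k$ slices, condition successively at $\tau\vee T_{k-1},\dots,\tau\vee T_0$ to
obtain the bound $(1-\lambda c)^{-k}$. \qed

\begin{lemma}\label{Garsia}
Let $Q$ be an increasing process and $\zeta\ge0$ a random variable such that
$E_\tau[Q_T-Q_\tau]\le E_\tau\zeta$ for all $\tau$. Then
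$\|Q_T\|_a\le a\|\zeta\|_a$ for $a\in[1,\infty)$.
\end{lemma}

\noindent{\bf Proof.} The case $a=1$ is clear. For $a>1$, truncate $Q$ and
apply H\"older's inequality to
$EQ_T^a=aE\int_0^T(Q_T-Q_s)\,d(Q_s^{a-1})\le aE[\zeta Q_T^{a-1}]$. \qed

\bigskip

The $L^2$ theory of Lipschitz BSDEs is due to Pardoux and Peng \cite{PP}. It
can be obtained from one contraction in a norm with weight $e^{\lambda t}$; see
El Karoui, Peng and Quenez \cite{EPQ}. El Karoui and Huang \cite{EH} admitted
unbounded coefficients by using a weight $e^{\lambda G_t}$, where $G$
accumulates the coefficients. The data and the solution then lie in weighted
spaces, as they do in the recent work of Zhang, Li, Hu and Fan \cite{ZLHF}.
Briand and Confortola \cite{BC} treated scalar equations with $BMO$
coefficients in unweighted spaces, with a loss in the exponent.

The main theorem of Delbaen and Tang \cite[Theorem 2.2]{DT} covers systems, and
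produces a solution in $\cR^p\times\cH^p$ from data in $L^p$, without weight or
loss. (Numbers quoted from \cite{DT} refer to the arXiv version.) Their proof
derives two $L^p$ product estimates from Fefferman's inequality by duality. It
combines them with the Doob and Burkholder--Davis--Gundy (BDG) inequalities to
get a contraction on each slice, and joins the local solutions by backward
induction. Slicing, which goes back to Emery \cite{Em}, also underlies the
later work of Harter and Richou \cite{HR} and of Jackson and \v Zitkovi\'c
\cite{JZ}. The latter authors show that membership in $BMO$ alone does not
suffice for systems. Geiss and Ylinen \cite{GY} sharpened the Fefferman-type
estimate, and Jackson \cite{Ja} characterized well-posedness of linear systems
by a reverse H\"older inequality.

Our observation is that the contraction argument of \cite{EPQ,EH} already
proves the theorem, for every $p\in(1,\infty)$, if its weight is changed to
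\[
w_t=\big(E_t\big[e^{\lambda(G_T-G_t)}\eta\big]\big)^{-1/p},
\]
where $\eta\in L^p$ dominates the data. This weight has the same upward drift
as a pathwise exponential, but its reciprocal is controlled by a maximal
function of $\eta$. Its martingale part does no harm, because $|y|^2u^{-1/p}$
is convex in $(y,u)$ with room to spare.

Several ingredients are borrowed. Deducing $L^p$ bounds from an $L^2$ bound
with a data-dependent weight is the idea of Rubio de Francia's extrapolation
\cite{RdF}. Absorbing cross terms by convexity is standard in the Bellman
function method \cite{NTV}. Conditional H\"older estimates followed by Doob's
inequality are applied to BSDEs in \cite{BC}. We have not seen the above weight
used to solve a BSDE.

Two sections follow. Section 2 contains the main result. In Subsection 2.1 the
BSDE is solved under a condition on $\ell$ (Theorem \ref{main}), and in
Subsection 2.2 this condition is deduced from that of Delbaen and Tang (Theorem
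\ref{DTthm}). Section 3, which is not needed for Section 2, deals with the
companion result \cite[Theorem 2.1]{DT} on SEs.

\section{The nonlinear multi-dimensional backward case}

\subsection{BSDEs under conditional exponential moments}

We study the $\R^n$-valued equation
\begin{equation}\label{bsde}
\begin{split}
Y_t={}&\xi+J_T-J_t+\int_t^Tf(s,Y_s)\,d\br{N_1,N_2}_s
+\int_t^Tg(s,Y_s,Z_s)\,d\br M_s\\
&-\int_t^TZ_s\,dM_s-\int_t^TdM^\perp_s,\qquad \br{M,M^\perp}=0,
\end{split}
\end{equation}
where $f$ and $g$ are progressively measurable random fields.

\begin{theorem}\label{main}
Let $p,q\in(1,\infty)$ be conjugate. Assume that

{\rm(i)} $f(\cdot,0)=0$, $g(\cdot,0,0)=0$, and for some processes
$\alpha,\beta,\gamma\ge0$,
\[
|f(t,y)-f(t,y')|\le\alpha_t|y-y'|,\qquad
|g(t,y,z)-g(t,y',z')|\le\beta_t|y-y'|+\gamma_t|z-z'|.
\]

{\rm(ii)} The increasing processes
\[
A:=\int_0^\cdot\alpha\,|d\br{N_1,N_2}|+\int_0^\cdot\beta\,d\br M,\qquad
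B:=\int_0^\cdot\gamma^2d\br M,\qquad G:=2A+(2q-1)B
\]
are finite, and $pq\,\ell(G)<1$.

Then for all $\xi\in L^p(\cF_T)$ and $J\in\cR^p$, equation \eqref{bsde} has
exactly one solution $(Y,Z\circ M,M^\perp)\in\cR^p\times\cH^p\times\cH^p$.
Moreover, with a constant $K_p$ depending only on $p$ and $G$,
\begin{equation}\label{apriori}
\|Y\|_{\cR^p}+\|Z\circ M\|_{\cH^p}+\|M^\perp\|_{\cH^p}
\le K_p\big(\|\xi\|_p+\|J\|_{\cR^p}\big).
\end{equation}
\end{theorem}

We first construct the weight. Set
\[
\theta:=\frac1p,\qquad r:=2-\theta\in(1,p),\qquad
\kappa:=\frac{1-\theta}{1+\theta}=\frac1{2q-1},
\]
so that $G=2A+B/\kappa$. By (ii), we can fix $\nu>1$ and $m\in(r,p)$ such that
$\nu p\,m'\ell(G)<1$, where $m'$ is conjugate to $m$. Given a strictly positive
$\eta\in L^p(\cF_T)$, define
\[
u_t:=E_t\big[e^{\nu p(G_T-G_t)}\eta\big],\qquad w_t:=u_t^{-\theta},\qquad
\Psi_t:=(E_t\eta^m)^{1/m}.
\]
Below, $C$ denotes constants depending only on $p$ and $G$, and in particular
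not on $\eta$. The variables $E_\tau e^{\nu pm'(G_T-G_\tau)}$ are uniformly
bounded, hence so are the conditional moments of $A_T-A_\tau$ of any fixed
order. H\"older's inequality, and Doob's inequality in $L^{p/m}$, therefore
give
\begin{equation}\label{holder}
E_\tau\eta\le u_\tau\le C\Psi_\tau,\qquad
E_\tau\big[\eta^r(1+A_T-A_\tau)\big]\le C\Psi_\tau^r,\qquad
\|\Psi_T^*\|_p\le C\|\eta\|_p.
\end{equation}
By the first inequality, any continuous adapted $X$ with $X_T^*\le\eta$
satisfies
\begin{equation}\label{dom}
|X|\le u,\qquad w|X|^2\le\eta^r.
\end{equation}

Let $\bH$ be the Hilbert space of classes of $\R^n\times\R^n$-valued pairs
$(y,z)$ with
\[
\|(y,z)\|_\bH^2:=ED_T<\infty,\qquad\text{where}\quad
D_t:=\int_0^tw\big(|y|^2dA+\kappa|z|^2d\br M\big).
\]

\begin{lemma}\label{energy}
Let $(y,z)\in\bH$, and let $\zeta$ be $\cF_T$-measurable with
$|\zeta|\le\eta$. Let $V$ be continuous and adapted, with $V_0=0$ and
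$|dV|\le|y|\,dA+\gamma|z|\,d\br M$. Then $V$ has integrable variation. The
process $U_t:=E_t[\zeta+V_T-V_t]$ and its martingale part $L:=U-U_0+V$ satisfy,
for all $\tau$,
\begin{equation}\label{key}
w_\tau|U_\tau|^2+E_\tau\int_\tau^Tw\big(\nu|U|^2dA+\kappa\,d\br L\big)
\le E_\tau\big[w_T|\zeta|^2\big]+\frac1\nu E_\tau[D_T-D_\tau].
\end{equation}
\end{lemma}

\noindent{\bf Proof of Lemma \ref{energy}.} Since $e^{\nu pG}u$ is a strictly
positive martingale, $du=u(-\nu p\,dG+d\mu)$ for a local martingale $\mu$. By
It\^o's formula,
\begin{align*}
d(u^\theta)&=u^\theta\big(-\nu\,dG+\theta\,d\mu
-\tfrac12\theta(1-\theta)\,d\br\mu\big),\\
dw&=w\big(\nu\,dG-\theta\,d\mu+\tfrac12\theta(1+\theta)\,d\br\mu\big).
\end{align*}
The first line shows that $u^\theta+\int_0^\cdot u^\theta dG$ is a nonnegative
local supermartingale, so $E_\tau\int_\tau^Tu^\theta dG\le u_\tau^\theta$. As
$dA+dB/\kappa\le dG$, the Cauchy--Schwarz inequality yields
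$(E_\tau\int_\tau^T|dV|)^2\le u_\tau^\theta\,E_\tau D_T$. Thus $V$ has
integrable variation. Together with
$w_\tau(E_\tau\eta)^2\le E_\tau\eta^r$, this also gives
\begin{equation}\label{classD}
w_\tau|U_\tau|^2\le2E_\tau[\eta^r+D_T].
\end{equation}

Up to the differential of a local martingale, $d(w|U|^2)$ equals
\[
w\Big\{\nu|U|^2dG-2U\cdot dV+\Big(d\br L-2\theta\,U\cdot d\br{L,\mu}
+\tfrac12\theta(1+\theta)|U|^2d\br\mu\Big)\Big\}.
\]
Complete the square in $\mu$, using the Kunita--Watanabe inequality. The inner
parenthesis is then seen to be at least
$(1-\frac{2\theta}{1+\theta})\,d\br L=\kappa\,d\br L$. Also,
\[
2w|U|\,|dV|\le\nu w|U|^2(dA+dB/\kappa)+\nu^{-1}dD.
\]
Hence the drift of $w|U|^2$ is at least
$w(\nu|U|^2dA+\kappa\,d\br L)-\nu^{-1}dD$. Integrate from $\tau$ up to a
localizing sequence and apply $E_\tau$. The boundary terms are uniformly
integrable by \eqref{classD}, and the integrals converge monotonically. This
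proves \eqref{key}. \qed

\bigskip
\noindent{\bf Proof of Theorem \ref{main}.} Take any strictly positive
$\eta\in L^p(\cF_T)$ with $\eta\ge|\xi|+J_T^*$. By \eqref{holder} and
\eqref{dom}, $(J,0)\in\bH$.

\medskip
Step 1. Existence. For $(y,z)\in\bH$, apply Lemma \ref{energy} with
\[
\zeta:=\xi+J_T,\qquad
V:=\int_0^\cdot f(s,y_s)\,d\br{N_1,N_2}_s+\int_0^\cdot g(s,y_s,z_s)\,d\br M_s .
\]
By (i), $V$ obeys the required bound and depends only on the class of $(y,z)$.
Write $L=Z\circ M+M^\perp$ with $\br{M,M^\perp}=0$, and put $Y:=U-J$. Since
$|Z|^2d\br M\le d\br L$, inequality \eqref{key} shows that $I(y,z):=(Y,Z)$
belongs to $\bH$. For two inputs, apply the lemma to the differences, with
$\zeta=0$ and $\tau=0$:
\[
\|I(y,z)-I(y',z')\|_\bH^2\le\nu^{-1}\|(y-y',z-z')\|_\bH^2 .
\]
So $I$ has a unique fixed point, and the associated triple
$(Y,Z\circ M,M^\perp)$ solves \eqref{bsde}.

\medskip
Step 2. The estimate. Use \eqref{key} at the fixed point, where
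$(y,z)=(U-J,Z)$. We have $\nu^{-1}|U-J|^2\le\nu|U|^2+C|J|^2$ and
$|Z|^2d\br M\le d\br L$. Thus the terms in $U$ and $Z$ on the right side, which
are finite, are absorbed by the left side. With $Q:=\int_0^\cdot w\,d\br L$, we
obtain from \eqref{dom} and \eqref{holder}
\begin{equation}\label{cond}
w_\tau|U_\tau|^2+\kappa(1-\nu^{-1})\,E_\tau[Q_T-Q_\tau]
\le CE_\tau\big[\eta^r(1+A_T-A_\tau)\big]\le C\Psi_\tau^r .
\end{equation}
The first term gives $|U|^2\le Cu^\theta\Psi^r\le C\Psi^2$, so
$\|Y\|_{\cR^p}\le C\|\eta\|_p$. The second term and Lemma \ref{Garsia} give
$\|Q_T\|_{p/r}\le C\|\Psi_T^*\|_p^r$. Since
$\br L_T\le C(\Psi_T^*)^\theta Q_T$ and $\theta+r=2$, H\"older's inequality
yields
\[
\|L\|_{\cH^p}^2\le C\|\Psi_T^*\|_p^\theta\,\|Q_T\|_{p/r}\le C\|\eta\|_p^2 .
\]
Finally, $\br L=\br{Z\circ M}+\br{M^\perp}$, so both summands of $L$ satisfy
the same bound.

\medskip
Step 3. Uniqueness. Given two solutions in $\cR^p\times\cH^p\times\cH^p$,
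choose $\eta$ so that it also dominates $Y_T^*$ and $\br L_T^{1/2}$ for each of
them, where $L=Z\circ M+M^\perp$. By \eqref{dom},
\[
\int_0^Tw|Y|^2dA\le\eta^rA_T,\qquad
\int_0^Tw\,d\br L\le\int_0^T\br L^{-\theta/2}d\br L\le2\eta^r .
\]
Both pairs $(Y,Z)$ therefore lie in $\bH$ and are fixed points of $I$. They
have the same $V$, so the two solutions coincide.

To obtain \eqref{apriori}, take $\eta=|\xi|+J_T^*+\delta$ in Step 2 and let
$\delta\downarrow0$. \qed

\begin{remark}
For bounded data one can take $\eta$ constant. Then $\Psi=\eta$ and
$\eta\le u\le C\eta$, so \eqref{cond} says that $Y$ is bounded and $L\in BMO$.
\end{remark}

\subsection{Comments on sliceability: the Delbaen--Tang theorem}

As in \cite{DT}, let $C_p$ be any universal constant in the BDG inequality
$\|N\|_{\cH^p}\le C_p\|N\|_{\cR^p}$, and let $\overline C_p:=q(1+C_p)+C_p$. The
next statement is \cite[Theorem 2.2]{DT}, with evident misprints in the
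Lipschitz condition and in the estimate removed.

\begin{theorem}\label{DTthm}
Let $p,q\in(1,\infty)$ be conjugate. Assume that

{\rm(i)} Condition {\rm(i)} of Theorem \ref{main} holds.

{\rm(ii)} $\alpha\circ N_1\in BMO$. The martingales $N_2$, $\sqrt\beta\circ M$
and $\gamma\circ M$ are respectively $\e_1$-, $\e_2$- and $\e_3$-sliceable, and
\begin{equation}\label{DTcond}
\overline C_p\max\Big\{\sqrt2\,p\,\e_3,\ \
2p\,\e_1\|\alpha\circ N_1\|_{BMO}+2p\,\e_2^2\Big\}<1 .
\end{equation}

Then all the conclusions of Theorem \ref{main} hold.
\end{theorem}

\noindent{\bf Proof of Theorem \ref{DTthm}.} By Lemma \ref{JN}, \eqref{KW} and
the subadditivity of $\ell$,
\[
\ell(A)\le\e_1\|\alpha\circ N_1\|_{BMO}+\e_2^2<\frac1{2p\overline C_p},\qquad
\ell(B)\le\e_3^2<\frac1{2p^2\overline C_p^{\,2}} .
\]
Hence $pq\,\ell(G)<x+x^2$, where $x:=q/\overline C_p\le1/(1+C_p)$.

A crude lower bound on $C_p$ finishes the proof. The exit time $\sigma$ of
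Brownian motion from $(-1,1)$ has $E\sigma=1$ and $E\sigma^2=5/3$. Test the BDG
inequality on this stopped Brownian motion, time-changed to $[0,T]$. H\"older's
inequality gives
$C_p\ge E\sigma^{1/2}\ge(E\sigma)^{3/2}(E\sigma^2)^{-1/2}>3/4$. So $x<4/7$, and
$pq\,\ell(G)<44/49<1$. \qed

\begin{remark}
Theorem \ref{main} is strictly more general than Theorem \ref{DTthm}.
Schachermayer \cite{Sch} constructed a martingale $M$ with $b(M)=\infty$ which
fails to be $\e$-sliceable for some $\e>0$; see also \cite[Section 4]{DT}. For
this $M$, let $\alpha=\beta=0$ and let $\gamma$ be constant. Then $\ell(G)=0$,
and Theorem \ref{main} applies for all $p$. On the other hand, \eqref{DTcond}
cannot be met once $\gamma$ is large.
\end{remark}

\section{The nonlinear multi-dimensional forward case}

We now turn to the $\R^n$-valued equation
\begin{equation}\label{se}
X_t=J_t+\int_0^tf(s,X)\,d\br{N_1,N_2}_s+\int_0^tg(s,X)\,dM_s ,
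\end{equation}
whose coefficients may depend on the past of $X$. Here we keep the slices of
\cite{DT}. Garsia's lemma replaces Fefferman's inequality, and a change of norm
replaces the induction. Let $C_p'$ be a constant in the BDG inequality
$\|N\|_{\cR^p}\le C_p'\|N\|_{\cH^p}$ for $\R^n$-valued $N$, and put
$\lambda_p:=\max\{1,\sqrt{p/2}\}$.

\begin{theorem}\label{forward}
Let $p\in[1,\infty)$. Assume that

{\rm(i)} $f(\cdot,0)=g(\cdot,0)=0$, and for some processes $\alpha,\beta\ge0$,
\[
|f(t,x)-f(t,x')|\le\alpha_t(x-x')_t^*,\qquad
|g(t,x)-g(t,x')|\le\beta_t(x-x')_t^* .
\]

{\rm(ii)} $\alpha\circ N_1\in BMO$. The martingales $N_2$ and $\beta\circ M$
are respectively $\e_1$- and $\e_2$-sliceable, and
\[
\rho:=p\,\e_1\|\alpha\circ N_1\|_{BMO}+\lambda_pC_p'\,\e_2<1 .
\]

Then for every $J\in\cR^p$, equation \eqref{se} has exactly one solution in
$\cR^p$. It satisfies $\|X\|_{\cR^p}\le K_p\|J\|_{\cR^p}$ with $K_p$
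independent of $J$, and it is a semimartingale if $J$ is one.
\end{theorem}

\noindent{\bf Proof of Theorem \ref{forward}.} Let $\Gamma$ be an increasing
process, and let $H\ge0$ be continuous, adapted and nondecreasing. Since
\[
\int_\tau^TH\,d\Gamma=H_\tau(\Gamma_T-\Gamma_\tau)
+\int_\tau^T(\Gamma_T-\Gamma_s)\,dH_s ,
\]
Lemma \ref{Garsia} applies with $\zeta=\|\Gamma\|_*H_T$. For $a\ge1$ we get the
first of the inequalities
\begin{equation}\label{product}
\Big\|\int_0^TH\,d\Gamma\Big\|_a\le a\|\Gamma\|_*\|H_T\|_a,\qquad
\Big\|\Big(\int_0^TH^2d\Gamma\Big)^{1/2}\Big\|_p
\le\lambda_p\|\Gamma\|_*^{1/2}\|H_T\|_p .
\end{equation}
For $p\ge2$, the second is the first with $H^2$ and $a=p/2$. For $p<2$, use
$\int H^2d\Gamma\le H_T^{2-p}\int H^pd\Gamma$, H\"older's inequality, and the
first with $H^p$ and $a=1$.

Arrange the two families of slicing times in increasing order as
$0=T_0\le\dots\le T_k=T$. Each new slice lies inside an old slice of either
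family, whose index is known at the left endpoint of the new slice. So the
slice bounds persist.

Let $I(X)$ be the right side of \eqref{se}, and put
$|X|_i:=\|X^*_{T_i}\|_p$. On the $j$-th slice, apply \eqref{KW}, the BDG
inequality and \eqref{product}, with $H=(X-X')^*$ stopped at $T_j$. Summing
over $j\le i$ gives
\[
|I(X)-I(X')|_i\le\rho\sum_{j=1}^i|X-X'|_j .
\]
Choose $\delta\in(0,1-\rho)$. In the equivalent norm
$\sum_{i=1}^k\delta^i|X|_i$ on $\cR^p$, the map $I$ has Lipschitz constant
$\rho/(1-\delta)<1$, and $I(0)=J$. All the assertions follow. \qed

\begin{remark}
The hypothesis of \cite[Theorem 2.1]{DT} is
$2p\,\e_1\|\alpha\circ N_1\|_{BMO}+\sqrt2\,C_p\e_2<1$, and in the proof given
there $C_p$ plays the role of $C_p'$. Theorem \ref{forward} contains that
result for $p\le4$. For $p>4$ it has $\sqrt{p/2}$ in place of $\sqrt2$, so it
does not contain the printed statement. The printed statement is in fact false
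for large $p$ if $C_p=O(\sqrt p)$, and both BDG constants can be taken of that
order (see \cite{BY} and Lemma \ref{Garsia}).

To see this, follow a Brownian motion $W$ through its successive moves of size
one, and let $\sigma$ be the end of the first downward move. The durations have
mean one and are independent of the directions, so the conditional expected
time remaining until $\sigma$ never exceeds $3$. For $p\ge2$, let $M$ be
$(2/p)W^\sigma$, time-changed to $[0,T]$. Then $\|M\|_{BMO}\le2\sqrt3/p$, and
the printed hypothesis holds for the equation $X=1+X\circ M$ when $p$ is large.
Its only solution is $X=\exp(M-\frac12\br M)$. Conditioning on the number $j$
of upward moves and using Jensen's inequality, we find
\[
EX_T^p\ge\sum_{j\ge0}2^{-j-1}\exp\big(2(j-1)-2(j+1)/p\big)=\infty .
\]
Thus $\e_2$ must be $O(1/p)$, and this is the order that Theorem \ref{forward}
allows.

The discrepancy comes from \cite[Lemma 1.4]{DT}, which states the bound
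$\|X\circ M\|_{\cH^p}\le\sqrt2\,\|X\|_{\cR^p}\|M\|_{BMO}$ for all $p$. With
$X\equiv1$ and $p\to\infty$, it would force every $BMO$ martingale to have a
bounded bracket. That lemma also enters the original proof of the backward
theorem, but Theorem \ref{DTthm} shows that the backward theorem holds with the
constants stated there.
\end{remark}

\end{document}
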